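\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\Rat}{{\mathbb Q}}
\newcommand{\thh}{\tilde{H}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newcommand{\enp}{\begin{flushright} $\Box$ \end{flushright}}

\title{Sum Complexes and the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a prime $p$, an integer $1<k<p$ and a set $A \subset \FF_p$, the sum complex $X_{A,k}$ consists of the subsets of $\FF_p$ of size less than $k$, together with the $k$-subsets whose sum lies in $A$. Meshulam computed its homology over $\FF_p$, the main point being that $H_{k-1}(X_{A,k};\FF_p)$ vanishes when $|A| \leq k$.
\\
A short and self-contained proof of his theorem is given. A nonzero cycle yields a nonzero polynomial that is killed by the $|A|$-th power of the derivation $\sum_i \partial/\partial x_i$, and the Leibniz rule shows that this requires $|A|>k$.
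\end{abstract}

\section{Introduction}
\label{intro}

Fix a prime $p$, an integer $1<k<p$, and a subset $A$ of $\FF_p=\{0,\ldots,p-1\}$ with $m$ elements. The {\it Sum Complex} of Linial, Meshulam and Rosenthal \cite{LMR10} is the simplicial complex
$$
X_{A,k}=\{\sigma \subset \FF_p~:~|\sigma|<k\}~\cup~\{\sigma \subset \FF_p~:~|\sigma|=k~,~\sum_{v \in \sigma} v \in A\}.
$$
They proved, by Fourier analysis and Chebotar\"{e}v's theorem on roots of unity, that $X_{A,k}$ is $\Rat$-acyclic when $m=k$. It need not be acyclic over other fields.

\medskip
\noindent
{\bf Example} \cite{LMR10}{\bf :} For $p=7$, the complex $X_{\{0,1,3\},3}$ has the homotopy type of the real projective plane, so it carries a nonzero $2$-cycle over $\FF_2$.

\medskip
The subject of this note is the main result of Meshulam's paper \cite{M12} (Theorem 1.2 there), which determines the homology in characteristic $p$.

\begin{theorem}[Meshulam]
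\label{main}
\begin{equation}
\label{formula}
\dim H_{k-1}(X_{A,k};\FF_p)=
\begin{cases}
0 & m \leq k, \\
\left(\frac{m}{k}-1\right)\binom{p-1}{k-1} & m>k.
\end{cases}
\end{equation}
\end{theorem}

The only earlier proof known to us is that of \cite{M12}. It turns the cycle condition into a linear system over the group algebra $\FF_p[C_p^k]$, where $C_p$ is the cyclic group of order $p$. Schur polynomials and the Weyl dimension formula then show that the determinant of the system is a unit times the Vandermonde product. That product is a zero divisor in the group algebra, so a further argument, with a lexicographic order and Young subgroups, is needed to show that it kills no nonzero skew-symmetric element.

The proof below needs none of these steps. It takes place in a polynomial ring, where the Vandermonde product can be cancelled. Passing to the terms of lowest degree removes all dependence on $A$ except for its size, and what remains follows from the Leibniz rule.

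\medskip
\noindent
{\bf Remarks:}
\\
1) The encoding of chains by skew-symmetric generating functions comes from \cite{M12}, as does the reduction of the case $m>k$ to $m=k$, which we phrase as a rank count.
\\
2) The other tools also have precedents. Dias da Silva and Hamidoune \cite{DH94} treated sums of $k$ distinct residues as eigenvalues of a derivation on an exterior power. Keeping only the extreme-degree part of a product indexed by a set of sums is familiar from the polynomial method of Alon, Nathanson and Ruzsa \cite{ANR96}. Differentiation is used to control vanishing at the point $1$, respectively $(1,\ldots,1)$, in the proofs of Chebotar\"{e}v's theorem by Frenkel \cite{Frenkel} and Tao \cite{Tao05}. No result of any of these papers is assumed.

\medskip
Section \ref{s:cycles} extracts a polynomial identity from a nonzero cycle. Section \ref{s:modular} shows that this identity is impossible for $m \leq k$ and deduces Theorem \ref{main}. Two comments on the proof are collected in Section \ref{s:remarks}.

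\section{Cycles as Polynomials}
\label{s:cycles}

Let $R=\FF_p[x_1,\ldots,x_k]$, and write $\deg_i$ for the degree in the variable $x_i$. We use the two derivations
$$
D=\sum_{i=1}^k \frac{\partial}{\partial x_i}~, \qquad E=\sum_{i=1}^k x_i \frac{\partial}{\partial x_i}~.
$$
On homogeneous polynomials, $D$ lowers the degree by one and $E$ preserves it.

As usual, a $(k-1)$-chain of $X_{A,k}$ is viewed as a skew-symmetric function $\phi:\{0,\ldots,p-1\}^k \rightarrow \FF_p$, supported on tuples whose sum modulo $p$ lies in $A$. It is a cycle if
\begin{equation}
\label{cycle}
\sum_{\gamma_1=0}^{p-1} \phi(\gamma_1,\gamma_2,\ldots,\gamma_k)=0 \qquad \text{for all } \gamma_2,\ldots,\gamma_k.
\end{equation}
There are no faces of dimension $k$, so $H_{k-1}(X_{A,k};\FF_p)$ is the space of these cycles.

\begin{claim}
\label{encode}
If $H_{k-1}(X_{A,k};\FF_p) \neq 0$, then there is a nonzero $g \in R$, with $\deg_i g<p-k$ for all $i$, such that
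$$D^m(x_1 \cdots x_k \, g)=0.$$
\end{claim}
\noindent
{\bf Proof:} Given a nonzero cycle $\phi$, let
$$
f=\sum_{\gamma \in \{0,\ldots,p-1\}^k} \phi(\gamma) \prod_{i=1}^k (1+x_i)^{\gamma_i} \in R.
$$
Distinct monomials in $1+x_1,\ldots,1+x_k$ are linearly independent, so $f \neq 0$. Let $f_0$ be the nonzero homogeneous component of $f$ of lowest degree, say $d$.

The polynomial $f$ is skew-symmetric and has degree less than $p$ in each variable. By (\ref{cycle}) it is divisible by $x_1$, and hence by every $x_i$. All three properties pass to $f_0$. Since $p$ is odd, skew-symmetry makes $f_0$ divisible by every $x_i-x_j$ with $i<j$ as well. Therefore
$$
f_0=V \cdot x_1 \cdots x_k \, g~, \qquad V=\prod_{i<j}(x_i-x_j),
$$
for some nonzero $g \in R$. The factor $V \cdot x_1 \cdots x_k$ has degree $k$ in each variable, so $\deg_i g<p-k$.

The operator $D+E=\sum_i (1+x_i)\,\partial/\partial x_i$ multiplies $\prod_i (1+x_i)^{\gamma_i}$ by the scalar $\gamma_1+\cdots+\gamma_k \in \FF_p$, which belongs to $A$ whenever $\phi(\gamma) \neq 0$. Thus
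$$
\Bigl(\,\prod_{a \in A}(D+E-a)\Bigr) f=0.
$$
As $E-a$ preserves degrees, the component of degree $d-m$ on the left is $D^m f_0$, which must therefore vanish. Finally, $D(x_i-x_j)=0$ gives $DV=0$, and so
$$
0=D^m f_0=V \cdot D^m(x_1 \cdots x_k \, g).
$$
Since $R$ is a domain, we may cancel $V$.
\enp

\section{The Modular Homology}
\label{s:modular}

\subsection{Powers of $D$}

\begin{proposition}
\label{leibniz}
If $0 \neq g \in R$ and $\deg_i g<p-k$ for all $i$, then
$$D^k(x_1 \cdots x_k \, g) \neq 0.$$
\end{proposition}
\noindent
{\bf Proof:} For $0 \leq j \leq k$ let $h_j=D^j(x_1 \cdots x_j \, g)$. We show by induction that $h_j \neq 0$, starting with $h_0=g$. Let $1 \leq j \leq k$. Since $Dx_j=1$, the Leibniz rule gives $D^j(x_j u)=x_j D^j u+jD^{j-1}u$ for every $u \in R$. For $u=x_1 \cdots x_{j-1} \, g$ this reads
\begin{equation}
\label{recur}
h_j=x_j \, Dh_{j-1}+j \, h_{j-1}.
\end{equation}
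By the induction hypothesis we can write $h_{j-1}=x_j^r w$ with $r \geq 0$ and $x_j \nmid w$. Neither $D$ nor multiplication by $x_1 \cdots x_{j-1}$ increases $\deg_j$, so $r \leq \deg_j g<p-k$. Substituting in (\ref{recur}) we get
$$
h_j=x_j^r \bigl( (r+j)\,w+x_j \, Dw \bigr).
$$
As $0<r+j<p$, the second factor is not divisible by $x_j$. Hence $h_j \neq 0$.
\enp

\subsection{The Rank of the Boundary Map}

\noindent
{\bf Proof of Theorem \ref{main}:} If $m \leq k$, a polynomial killed by $D^m$ is also killed by $D^k$. Claim \ref{encode} and Proposition \ref{leibniz} therefore give $H_{k-1}(X_{A,k};\FF_p)=0$.

Now let $m>k$ and put $N=\binom{p-1}{k-1}$. Translating a $k$-subset of $\FF_p$ by $t$ adds $kt$ to its sum. Since $k$ is invertible modulo $p$, each residue is the sum of exactly $\frac{1}{p}\binom{p}{k}=\frac{N}{k}$ such subsets. Thus $X_{A,k}$ has $\frac{m}{k}N$ faces of dimension $k-1$.

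The boundaries of these faces span a space of dimension exactly $N$. For the lower bound choose $A' \subset A$ of size $k$. By the first case, the $N$ top faces of $X_{A',k}$ have linearly independent boundaries. For the upper bound work in the full simplex on $\FF_p$. If $\sigma$ is a $k$-set that avoids $0$, the relation $\partial\partial(\{0\} \cup \sigma)=0$ puts $\partial \sigma$ in the span of the boundaries of the $N$ sets of size $k$ that contain $0$.

The kernel of the boundary map consequently has dimension $\frac{m}{k}N-N$, which is (\ref{formula}).
\enp

\section{Concluding Remarks}
\label{s:remarks}

\begin{itemize}
\item
The proof shows that the top boundary matrix of $X_{A,k}$ has rank $\min\{\frac{m}{k},1\}N$ over $\FF_p$. This number bounds the rank over $\Rat$ from above, by the same counting, and the rank of an integer matrix cannot increase on reduction modulo $p$. The two ranks are therefore equal. It follows that the integral homology of $X_{A,k}$ has no $p$-torsion, that (\ref{formula}) holds over $\Rat$, and that over either field
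$$\dim \thh_{k-2}(X_{A,k})=\max\Bigl\{1-\frac{m}{k}\,,\,0\Bigr\}\binom{p-1}{k-1}.$$
In particular, the $\Rat$-acyclicity theorem of \cite{LMR10} is recovered without the Fourier transform or Chebotar\"{e}v's theorem.

\item
Skew-symmetry cannot be dropped. The function equal to $1$ on tuples of sum $0$, to $-1$ on tuples of sum $1$, and to $0$ elsewhere sums to zero along every coordinate line, although it involves only two sums. In the proof, skew-symmetry supplies the factor $V$. Removing it lowers each $\deg_i$ by $k-1$, and this is what keeps the numbers $r+j$ of Proposition \ref{leibniz} below $p$.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{ANR96}
N. Alon, M. B. Nathanson and I. Ruzsa, The polynomial method and restricted sums of congruence classes, {\it J. Number Theory} {\bf 56}(1996) 404--417.

\bibitem{DH94}
J. A. Dias da Silva and Y. O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, {\it Bull. London Math. Soc.} {\bf 26}(1994) 140--146.

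\bibitem{Frenkel}
P. E. Frenkel, Simple proof of Chebotar\"{e}v's theorem on roots of unity, arXiv:math/0312398.

\bibitem{LMR10}
N. Linial, R. Meshulam and M. Rosenthal, Sum complexes -- a new family of hypertrees, {\it Discrete Comput. Geom.} {\bf 44}(2010) 622--636.

\bibitem{M12}
R. Meshulam, Sum complexes and uncertainty numbers, arXiv:1212.3421 (2012). A revised version appeared as: Uncertainty principles and sum complexes, {\it J. Algebraic Combin.} {\bf 40}(2014) 887--902. Our numbering and description of the proof refer to the 2012 version.

\bibitem{Tao05}
T. Tao, An uncertainty principle for cyclic groups of prime order, {\it Math. Res. Lett.} {\bf 12}(2005) 121--127.

\end{thebibliography}

\end{document}
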